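\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dense Ideals and Independence of Translates]
{Dense Left Ideals and Linear Independence of Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose $G$ is a discrete subgroup of $\mathbb{R}^{2n}$ and
$0 \ne f \in L^2(\mathbb{R}^n)$. Linnell proved that the functions
$e^{2\pi i y\cdot s}f(s+x)$, for $(x,y) \in G$, are linearly
independent. We give a short elementary proof. By Bessel's
inequality, every nonzero left ideal of the twisted group ring of $G$
is dense in $\ell^2(G)$, whereas an average over a cube shows that
the annihilator of $f$ is not dense. The same average leads to
Linnell's companion theorem on the von Neumann algebra generated
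by $G$.
\end{abstract}

\keywords{time-frequency shift, twisted group ring, wandering vector,
finite von Neumann algebra}

\subjclass[2020]{Primary 42C15; Secondary 46L10}

\maketitle

\section{Introduction}

Fix a positive integer $n$, and write $\mathcal{G}_n$ for the
additive group $\mathbb{R}^n \times \mathbb{R}^n$. Each
$z = (x,y) \in \mathcal{G}_n$ determines a unitary operator $\bar z$
on $L^2(\mathbb{R}^n)$, namely
$\bar z f(s) = e^{2\pi i y \cdot s} f(s+x)$, and these operators
satisfy
\begin{equation} \label{Eproduct}
\overline{(a,b)}\;\overline{(x,y)}
= e^{2\pi i a \cdot y}\,\overline{(a+x,b+y)}.
\end{equation}
For $G \leqslant \mathcal{G}_n$, the twisted group ring
$\mathbb{C}*G$ consists of the finite formal sums
$\sum_{g \in G} \alpha_g \bar g$ with $\alpha_g \in \mathbb{C}$,
multiplied by the rule \eqref{Eproduct}. Thus $L^2(\mathbb{R}^n)$ is
a left $\mathbb{C}*G$-module. Heil, Ramanathan and Topiwala
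\cite{hrt} conjectured that every nonzero element of
$\mathbb{C}*\mathcal{G}_1$ acts injectively. A counterexample has
recently been given in \cite{fpvv}, but for discrete subgroups there
is the following result of Linnell \cite[theorem~1.2]{linnell}. Our
purpose is to simplify its proof.

\begin{Thm} \label{Tfirst}
Suppose $G \leqslant \mathcal{G}_n$ is discrete. Then
$\theta f \ne 0$ for all nonzero $\theta \in \mathbb{C}*G$ and all
nonzero $f \in L^2(\mathbb{R}^n)$.
\end{Thm}

Since $\overline{z+g}$ is a nonzero multiple of $\bar z \bar g$ and
$\bar z$ is invertible, the theorem passes at once to cosets
\cite[proposition~1.3]{linnell}.

\begin{Prop}
Suppose $\Lambda$ is a coset of a discrete subgroup of
$\mathcal{G}_n$ and $0 \ne f \in L^2(\mathbb{R}^n)$. Then the
functions $\bar z f$, for $z \in \Lambda$, are linearly independent.
\end{Prop}

For discrete $G$, Theorem~\ref{Tfirst} lets us regard $\mathbb{C}*G$
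as an algebra of operators on $L^2(\mathbb{R}^n)$. Write $W*G$ for
its closure in the weak operator topology, and $U*G$ for the set of
closed densely defined operators affiliated to $W*G$. We shall also
reprove \cite[theorem~1.4]{linnell}:

\begin{Thm} \label{Tmain}
Suppose $G \leqslant \mathcal{G}_n$ is discrete. Then
\begin{enumerate}[\normalfont (i)]
\item the von Neumann algebra $W*G$ is finite;
\item each nonzero $\theta \in \mathbb{C}*G$ has an inverse in $U*G$;
\item the fractions $\gamma\delta^{-1}$, where
$\gamma,\delta \in \mathbb{C}*G$ and $\delta \ne 0$, form a division
subring of $U*G$.
\end{enumerate}
\end{Thm}

Linnell builds a trace on $W*G$ by means of metaplectic
transformations, and then inducts on the rank of $G$ using twisted
polynomial rings over division rings. Other proofs of
Theorem~\ref{Tfirst} were found for $n=1$ in \cite{abp,bs}, and for
symplectic images of product lattices in \cite{dg}. The last paper
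also describes a dimension count of Thiele, which applies when $f$
has enough decay in time and frequency. The simplest earlier proof of
the general case that we know is that of Enstad and van Velthoven
\cite{evv}. They transfer a relation $\theta f = 0$ first to
$L^2(\mathbb{R}^{2n})$ and then to $\ell^2(G)$. Following Elek
\cite{elek}, they next approximate the von Neumann dimension of a
kernel along F{\o}lner sets. This produces a zero divisor in
$\mathbb{C}*G$, which a separate argument rules out.

Our proof of Theorem~\ref{Tfirst} involves no von Neumann algebra, no
integral transform and no comparison of dimensions. We just ask how
close a left ideal of $\mathbb{C}*G$ can come to $1$ in the $\ell^2$
norm of the coefficients. A nonzero left ideal comes arbitrarily
close (Lemma~\ref{Ldense}), while an integral formula for the norm
(Lemma~\ref{Laverage}) keeps the annihilator of $f$ at a positive
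distance. Only the second step uses discreteness.

The devices we combine are classical. Averaging over the dual torus
is the usual way to obtain the trace on a rotation algebra
\cite[\S VI.1]{davidson}, and the conjugations which implement it
here occur in \cite[lemma~2.4]{linnell}. Lemma~\ref{Ldense} is proved
by the wandering vector method of Helson and Lowdenslager \cite{hl}.
It is a twisted counterpart of Linnell's theorem \cite{ordered} that
nonzero elements of the group ring of a right orderable group act
injectively on its $\ell^2$ space, and the idea of using an ordering
for this purpose belongs to these authors. The count in the proof of
Theorem~\ref{Tmain}(iii) is Tamari's; see \cite[theorem~6.4]{dlmsy}.

\section{Notation and Standard Results} \label{Snotation}

From now on $G$ is a discrete subgroup of $\mathcal{G}_n$. The norm
of $L^2(\mathbb{R}^n)$ is written $\|\cdot\|$. We let $\ell^2(G)$ be
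the Hilbert space with orthonormal basis $\{\bar g \mid g \in G\}$
and norm $\|\cdot\|_2$; it contains $\mathbb{C}*G$, and in particular
$1 = \bar 0$. For $\xi \in \ell^2(G)$, the coefficient of $\bar g$ in
$\xi$ is $\xi_g$, and $\supp \xi = \{g \mid \xi_g \ne 0\}$. By
\eqref{Eproduct}, left multiplication by $\bar g$ extends to a
unitary operator on $\ell^2(G)$, and
\begin{equation} \label{Eshift}
|(\bar g \xi)_h| = |\xi_{h-g}| \qquad (g,h \in G).
\end{equation}
The conjugate linear involution of $\mathbb{C}*G$ with
$\bar g^* = \bar g^{-1}$ corresponds to taking adjoints on
$L^2(\mathbb{R}^n)$. We give $G$ the lexicographic order of
$\mathbb{R}^{2n}$, which is total and invariant under translation.

Being discrete, $G$ has a $\mathbb{Z}$-basis $g_1,\dots,g_r$ which is
linearly independent over $\mathbb{R}$. The form
$\omega\bigl((a,b),(x,y)\bigr) = a \cdot y - b \cdot x$ is
nondegenerate, so we can pick $z_1,\dots,z_r \in \mathcal{G}_n$ with
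$\omega(g_j,z_k) = \delta_{jk}$. Let $Q = [0,1]^r$ (a point of mass
one if $r=0$), and for $t \in Q$ set
\[
u_t = \overline{t_1z_1 + \dots + t_rz_r}.
\]
Then $u_0 = 1$, and $t \mapsto u_tf$ is continuous for each
$f \in L^2(\mathbb{R}^n)$, by continuity of translation and
modulation. Formula \eqref{Eproduct} gives
$\bar z^{-1} \bar g \bar z = e^{2\pi i \omega(g,z)} \bar g$, hence
\begin{equation} \label{Econj}
u_t^{-1} \bar g u_t = e^{2\pi i m \cdot t}\, \bar g
\qquad (g = m_1g_1 + \dots + m_rg_r,\ m \in \mathbb{Z}^r).
\end{equation}

The rest of this section is needed only for Theorem~\ref{Tmain}. A
von Neumann algebra $W$ is \emph{finite} if $v \in W$ and $v^*v = 1$
imply $vv^* = 1$. A closed densely defined operator is
\emph{affiliated} to $W$ if it commutes with every unitary in the
commutant of $W$. We assume two general results.
\begin{enumerate}[(a)]
\item Each operator in the weak closure of a $*$-algebra $A$ of
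bounded operators is the weak limit of a norm bounded net in $A$
(Kaplansky's density theorem \cite[theorem~5.3.5]{kr}).
\item The operators affiliated to a finite von Neumann algebra $W$
form a ring containing $W$, whose sum and product are the closures of
the usual sum and product (Murray and von Neumann; see \cite{ber}).
This is the ring structure meant in Theorem~\ref{Tmain}.
\end{enumerate}

\section{Averaged Traces}

Given a unit vector $f \in L^2(\mathbb{R}^n)$ and a bounded operator
$\alpha$ on $L^2(\mathbb{R}^n)$, put
\[
\tau_f(\alpha) = \int_Q \langle \alpha u_tf, u_tf \rangle \, dt.
\]

\begin{Lem} \label{Laverage}
If $\alpha \in \mathbb{C}*G$, then $\tau_f(\alpha) = \alpha_0$ and
$\int_Q \|\alpha^* u_tf\|^2 \, dt = \|\alpha\|_2^2$.
\end{Lem}
\begin{proof}
By \eqref{Econj},
$\tau_f(\bar g) = \langle \bar g f,f \rangle
\int_Q e^{2\pi i m \cdot t}\,dt$, which is $1$ for $g=0$ and $0$
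otherwise. This gives the first formula. The integral in the second
is therefore
$\tau_f(\alpha\alpha^*) = (\alpha\alpha^*)_0 = \sum_g |\alpha_g|^2$.
\end{proof}

The next lemma plays no part in the proof of Theorem~\ref{Tfirst}.

\begin{Lem} \label{Ltrace}
We have $\tau_f(\alpha\beta) = \tau_f(\beta\alpha)$ for all
$\alpha,\beta \in W*G$.
\end{Lem}
\begin{proof}
For $\alpha = \bar g$ and $\beta = \bar h$, both sides vanish unless
$h = -g$, and in that case $\bar g$ and $\bar h$ commute. So the
identity holds on $\mathbb{C}*G$. The Riemann sums for
$\tau_f(\alpha)$ are weakly continuous in $\alpha$, and they converge
uniformly on norm bounded sets because $t \mapsto u_tf$ is uniformly
continuous. Thus $\tau_f$ is weakly continuous on bounded sets, and
(a) of Section~\ref{Snotation} extends the identity to $W*G$, one
variable at a time.
\end{proof}

\section{Proofs}

\begin{Lem} \label{Ldense}
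Every nonzero left ideal $I$ of $\mathbb{C}*G$ is dense in
$\ell^2(G)$.
\end{Lem}
\begin{proof}
Let $M$ be the closure in $\ell^2(G)$ of
$\{\alpha \in I \mid \alpha_g = 0 \text{ for all } g<0\}$, and let
$N = \{\xi \in M \mid \xi_0 = 0\}$. If $0 \ne \theta \in I$ and $h$
is the least element of $\supp\theta$, then
$\bar h^{-1}\theta \in M \setminus N$. Hence there is a unit vector
$e \in M$ orthogonal to $N$.

For $g>0$ we have $\bar g M \subseteq N$ by \eqref{Eshift}, so
$\langle \bar g e, e\rangle = 0$. It follows that
$|\langle \bar g e, \bar k e\rangle|
= |\langle \overline{g-k}\,e, e\rangle| = 0$ whenever $g>k$. Thus
$(\bar g e)_{g \in G}$ is an orthonormal family, and it lies in the
closure of $I$. By \eqref{Eshift} again,
\[
\sum_{g \in G} |\langle \bar k, \bar g e \rangle|^2
= \sum_{g \in G} |e_{k-g}|^2 = 1 = \|\bar k\|_2^2
\qquad (k \in G).
\]
This is the case of equality in Bessel's inequality, so each basis
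vector $\bar k$ is in the closed span of the family, and therefore in
the closure of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfirst}]
We may take $\|f\| = 1$. Consider the left ideal
$I = \{\alpha \in \mathbb{C}*G \mid \alpha f = 0\}$. For
$\alpha \in I$ and $t \in Q$,
\[
|\langle f, u_tf \rangle|
= |\langle (1-\alpha)f, u_tf \rangle|
\le \|(1-\alpha)^* u_tf\|.
\]
Squaring and integrating, we obtain from Lemma~\ref{Laverage}
\[
\int_Q |\langle f, u_tf \rangle|^2 \, dt \le \|1-\alpha\|_2^2 .
\]
The left side does not depend on $\alpha$, and it is positive because
the integrand is continuous and equals $1$ at $t=0$. So $I$ is not
dense in $\ell^2(G)$, and Lemma~\ref{Ldense} gives $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
(i) Let $v \in W*G$ satisfy $v^*v = 1$, so that $p = 1-vv^*$ is a
projection. For each unit vector $f$, Lemma~\ref{Ltrace} gives
\[
\int_Q \|pu_tf\|^2 \, dt = \tau_f(p) = \tau_f(v^*v - vv^*) = 0.
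\]
The integrand is continuous, so it vanishes at $t=0$, that is,
$pf=0$. Hence $p=0$.

(ii) By Theorem~\ref{Tfirst}, both $\theta$ and $\theta^*$ are
injective. Thus $\theta$ has dense range, and its inverse $T$,
defined on that range, is a closed operator. A unitary which commutes
with $\theta$ also commutes with $T$, so $T \in U*G$. Finally
$T\theta$ and $\theta T$ agree with $1$ on dense domains, so both
have closure $1$.

(iii) Theorem~\ref{Tfirst} shows that a product of nonzero elements
of $R = \mathbb{C}*G$ is nonzero. Let $R_k$ be the span of the
$\bar g$ with $g = \sum m_jg_j$ and all $|m_j| \le k$. Given nonzero
$\gamma,\delta \in R$, choose $l$ with $\gamma,\delta \in R_l$. Then
$\gamma R_k$ and $\delta R_k$ are subspaces of $R_{k+l}$, each of
dimension $(2k+1)^r$. For large $k$ this is more than half of
$\dim R_{k+l} = (2k+2l+1)^r$, so
\[
\gamma\alpha = \delta\beta
\quad\text{for some nonzero } \alpha,\beta \in R.
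\]
Hence any two fractions can be put over a common right denominator,
so the fractions are closed under sums and differences. The same
equation gives $\delta^{-1}\gamma = \beta\alpha^{-1}$, so they are
closed under products. They include $1$, and a nonzero fraction
$\gamma\delta^{-1}$ has the inverse $\delta\gamma^{-1}$.
\end{proof}

\end{document}
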